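\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notations}[thm]{Notations}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\m}{{\mathbf m}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title[Bounds on the HK multiplicities of quadrics]{A short proof of the bounds on the HK multiplicities of quadric hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Trivedi proved that, for $p$ large relative to $n$, the Hilbert-Kunz multiplicity of the nondegenerate quadric of dimension $n+1$ and characteristic $p$ lies between $1+m_{n+1}$ and $1+m_{n+1}+(2n-4)/p$, where $\sec z+\tan z=\sum m_dz^d$. We give a short self-contained proof of both bounds, valid for every odd $p$.

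The lower bound is a count of monomials, and the only property of the quadratic form $Q$ that it needs is $Q^q\in\m^{[q]}$. The upper bound estimates the number of Jordan blocks of $Q$ which this count misses.
\end{abstract}
\maketitle

\section{Introduction}

Let $(R,\m)$ be a Noetherian local (or standard graded) ring of dimension $d$ and prime characteristic $p$. Its Hilbert-Kunz (HK) multiplicity, defined by Monsky ([M]), is
$$e_{HK}(R,\m)=\lim_{q\to\infty}\frac{\ell(R/\m^{[q]})}{q^d},$$
where $q$ runs through the powers of $p$. Among formally unmixed local rings the value $1$ characterizes the regular ones ([WY1]). The next value is expected to come from the quadric
$$R_{p,n+1}=k[x_0,\ldots,x_{n+1}]/(Q),\qquad Q=x_0^2+\cdots+x_{n+1}^2,$$
where $k$ is a field of characteristic $p$. Writing $\sec z+\tan z=\sum_{d\geq0}m_dz^d$, the prediction of Watanabe-Yoshida (Conjecture~4.2 in [WY2]) reads as follows.

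\vspace{5pt}
\noindent{\bf Conjecture}.\quad{\it If $p$ is odd, every formally unmixed nonregular local ring $(R,\m_R)$ of characteristic $p$ and dimension $n+1$, with residue field $\overline{\mathbb F}_p$, satisfies
$$e_{HK}(R,\m_R)\geq e_{HK}(R_{p,n+1},\m)\geq1+m_{n+1}.$$}

The first inequality is known for complete intersections by Enescu-Shimomoto ([ES]). Our subject is the second one. Gessel-Monsky ([GM]) used the work of Han-Monsky ([HM]) to show that $e_{HK}(R_{p,n+1},\m)\to1+m_{n+1}$ as $p\to\infty$. Trivedi (Theorem~1.1 in [T2], see also [T3]) proved the inequality, together with an upper bound, for odd $p$ with $p\geq n-2$ ($n$ even) or $p\geq2n-4$ ($n$ odd). That proof rests on the classification of ACM bundles on quadrics, Achinger's description of their Frobenius push-forwards ([A]), the HK density function ([T1]) and the Gessel-Monsky limit.

Several proofs of the lower bound for all odd $p$ have appeared since. Meng ([Me1]) obtained it from integral formulas for multivariate $h$-functions. Pak-Shapiro-Smirnov-Yoshida ([PSSY]) turned the Han-Monsky algorithm into a formula involving Ehrhart polynomials, from which Kahane ([K]) deduced the bound. It also follows from [GM] and the monotonicity in $p$, proved in [Me2] and in the appendix of [PSSY].

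In Sections~3 and~4 we prove Trivedi's theorem, for all odd $p$, without using any of these results.

\begin{thm}\label{t1}
Let $p$ be an odd prime and $n\geq2$. Then
$$1+m_{n+1}+\frac{2n-4}{p}\geq e_{HK}(R_{p,n+1},\m)\geq1+m_{n+1}.$$
The lower bound also holds for $n=0,1$.
\end{thm}

We decompose $k[x_0,\ldots,x_{n+1}]/\m^{[q]}$ into Jordan blocks for multiplication by $Q$. There are $\ell(R_{p,n+1}/\m^{[q]})$ blocks, and each has size at most $q$. So a block meets two consecutive classes of degrees modulo $2q$ at most once in all, and there are at least as many blocks as monomials in these two classes. For the classes in the middle, the number of monomials is asymptotic to $(1+m_{n+1})q^{n+1}$. This is the whole proof of the lower bound. The prime $p$ stays fixed, and no formula for $e_{HK}$ is needed. For the upper bound we show that each uncounted block begins or ends close to the middle degree.

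The same argument recovers the finer Theorem~1.2 of [T2]. By Theorem~1.1 of [T1], the HK density function
$$f_{R_{p,n+1}}(x)=\lim_{q\to\infty}q^{-n}\,\ell(R_{p,n+1}/\m^{[q]})_{\lfloor xq\rfloor},\qquad x\geq0,$$
exists, is continuous, and has integral $e_{HK}(R_{p,n+1},\m)$. We use this fact only for the next statement.

\begin{thm}\label{t2}
Let $n\geq2$. The limit $f_{R^\infty_{n+1}}(x)=\lim_{p\to\infty}f_{R_{p,n+1}}(x)$ exists for all $x\geq0$, and is a continuous function with integral $1+m_{n+1}$. If $p$ is odd and $2p\geq n+2$ then $f_{R_{p,n+1}}(x)\geq f_{R^\infty_{n+1}}(x)$ for all $x\geq 0$, with equality when $|x-\frac{n+2}{2}|\geq\frac{n-2}{2p}$.
\end{thm}

Several of the ideas have precedents. The use of Jordan blocks is that of [HM]. Counting only the middle degrees, instead of their residue classes, gives the weaker lower bound of Buchweitz-Chen ([BC]). Sums over a residue class occur in an exact formula of Han-Monsky for exponents at most $p$ (Theorem~2.20 in [HM]), and Lemma~\ref{limit} is equivalent to the evaluation of their limit in [GM]. The integral operator in our proof of that lemma is the usual one for alternating permutations (see [E]). Lemma~\ref{base} is, up to duality, a case of Langer's Proposition~3.1 in [L]. Proposition~\ref{short} is an algebraic counterpart of a vanishing statement in Theorem~2 of [A], which is also proved by induction on $q$. The plan of confining a nonnegative error to a short range of degrees is from [T2]. What we believe to be new is the use of the residue class count as an inequality for every $q$, and the proof of Proposition~\ref{short} by colon ideals.

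Section~2 fixes the notation. Section~3 gives the lower bound and Section~4 the upper bound. Section~5, which is not needed for Theorem~\ref{t1}, proves Theorem~\ref{t2}.

\section{Preliminaries}

\begin{notations}
Throughout, $k$ is a field of odd characteristic $p$, and $q$, $r$ are powers of $p$. We put $S=k[x_0,\ldots,x_{n+1}]$, $\m=(x_0,\ldots,x_{n+1})$, $R=R_{p,n+1}=S/(Q)$, and
$$A_q=S/\m^{[q]},\qquad c_q=(n+2)(q-1)/2.$$
Thus $A_q$ lives in the degrees $0,\ldots,2c_q$.
\end{notations}

\begin{defn}
Grade $k[T]$ by $\deg T=2$. A {\it string} of length $l\geq 1$ is a graded $k[T]$-module with a basis $g,Tg,\ldots,T^{l-1}g$, where $g$ is homogeneous and $T^lg=0$. It {\it begins} in degree $\deg g$ and {\it ends} in degree $\deg g+2(l-1)$.
\end{defn}

By the graded Jordan decomposition, a finite dimensional graded $k[T]$-module is a direct sum of strings, unique up to isomorphism. Let $T$ act on $A_q$ by $Q$, and fix such a decomposition. Since $Q^q\in\m^{[q]}$, all the strings of $A_q$ have length at most $q$. We call those of length $q$ {\it long} and the others {\it short}. We record three standard facts.

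\vspace{5pt}
\noindent(a)\quad As $A_q/QA_q=R/\m^{[q]}$, the number of strings beginning in degree $j$ is $h_j=\ell(R/\m^{[q]})_j$. Moreover $h_j\leq2q^n$. Indeed $R/\m^{[q]}$ is spanned by the monomials in which $x_0$ has exponent $\leq1$ and the other variables have exponents $<q$, and in a given degree the last exponent is determined by the others.

\vspace{5pt}
\noindent(b)\quad The number of short strings ending in degree $j$ equals the number of short strings beginning in degree $2c_q-j$. Indeed the perfect pairings $(A_q)_j\times(A_q)_{2c_q-j}\to(A_q)_{2c_q}\cong k$ identify the $k[T]$-module $A_q$ with its dual.

\vspace{5pt}
\noindent(c)\quad The Frobenius map of $S$ is flat. Hence $(I:g)^{[r]}=(I^{[r]}:g^r)$ for every ideal $I$ and element $g$ of $S$.

\section{Formula for the length $\ell(R_{p,n+1}/\m^{[q]})$}

\begin{notations}
Call an integer {\it central} if it is congruent to $c_q$ or $c_q+1$ modulo $2q$. Let $N_q$ be the number of nonzero monomials of $A_q$ of central degree, and let $B_q$ be the number of strings of $A_q$ in which no central degree occurs.
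\end{notations}

\begin{lemma}\label{count}
We have $\ell(R/\m^{[q]})=N_q+B_q$. The strings counted by $B_q$ are short.
\end{lemma}

\begin{proof}
The degrees in a string have the same parity and are distinct modulo $2q$. So at most one of them is central, and exactly one is central if the string is long. Hence $N_q=\sum_{j\ {\rm central}}\dim(A_q)_j$ is the number of strings in which a central degree occurs. The total number of strings is $\ell(R/\m^{[q]})$, by (a).
\end{proof}

\begin{lemma}\label{limit}
We have $\lim_{q\to\infty}N_q/q^{n+1}=1+m_{n+1}$.
\end{lemma}

\begin{proof}
Let $\phi_0(x)$ be the sign of $\cos\pi x$, and let
$$\phi_d(x)=\int_{[-1/2,\,1/2]^d}\phi_0(x+u_1+\cdots+u_d)\,du.$$
Write the exponents of a monomial of $A_q$ as $\frac{q-1}{2}+a_i$, where $a_i\in\Z$ and $|a_i|<q/2$. Its degree is $c_q+\sum a_i$. Fix $a_1,\ldots,a_{n+1}$ and $\epsilon\in\{0,1\}$. There is one choice of $a_0$ with $\sum a_i\equiv\epsilon\pmod{2q}$ if $a_1+\cdots+a_{n+1}-\epsilon$ is within $q/2$ of $2q\Z$, and there is none otherwise. Therefore
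$$N_q=q^{n+1}+\frac12\sum_{\epsilon=0,1}\ \sum_{a_1,\ldots,a_{n+1}}\phi_0\Big(\frac{a_1+\cdots+a_{n+1}-\epsilon}{q}\Big).$$
For $\epsilon=0$ the inner sum, divided by $q^{n+1}$, is a Riemann sum for $\phi_{n+1}(0)$. Passing to $\epsilon=1$ changes only $O(q^n)$ terms. So $N_q/q^{n+1}\to1+\phi_{n+1}(0)$.

It remains to see that $\phi_d(0)=m_d$. Each $\phi_d$ inherits from $\phi_0$ the symmetries $\phi_d(-x)=\phi_d(x)$ and $\phi_d(1-x)=-\phi_d(x)$. Hence, for $0\leq x<1/2$,
$$\phi_{d+1}(x)=\int_{x-1/2}^{x+1/2}\phi_d(t)\,dt=2\int_0^{1/2-x}\phi_d(t)\,dt.$$
So for $|z|<1$ the function $\Phi=\sum_{d\geq 0}\phi_dz^d$ is a bounded solution on $[0,1/2)$ of
$$\Phi(x)=1+2z\int_0^{1/2-x}\Phi(t)\,dt.$$
The right side is a contraction for the supremum norm, so there is only one such solution. Substitution shows that it is
$$\Phi(x)=\frac{\cos(2zx)+\sin(z-2zx)}{\cos z}.$$
Thus $\Phi(0)=\sec z+\tan z$, as required.
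\end{proof}

\begin{rmk}\label{lower}
Since $B_q\geq0$, the two lemmas already give $e_{HK}(R,\m)\geq1+m_{n+1}$, for every $n\geq0$ and every odd $p$.
\end{rmk}

\section{The short strings and the HK multiplicity of $R_{p,n+1}$}

From now on $n\geq2$. To bound $B_q$ we locate the short strings, first for $q=p$.

\begin{lemma}\label{base}
Let $J=(\m^{[p]}:Q^{p-1})\subseteq S$. A homogeneous element of $J$ whose degree is not in $[c_p-p+2,\,c_p]$ belongs to $(Q)+\m^{[p]}$.
\end{lemma}

\begin{proof}
Call a graded $k[T]$-module $M$ {\it good} if every homogeneous element which is killed by $T^{p-1}$, and has degree outside $[2-p,0]$, lies in $TM$. We must show that $A_p$, with its degrees lowered by $c_p$, is good. Direct sums and graded direct summands of good modules are good. Let $V_l$ be the string with degrees $1-l,3-l,\ldots,l-1$, and let $V_0=0$. The $V_l$ with $l<p$ are good, and so is every string of length $p$.

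Let $T$ act on tensor products over $k$ by $T\otimes1+1\otimes T$. Then $V_2\otimes V_l$ is
$$k[u,v]/(u^2,v^l)=k[u,T]/(u^2,(T-u)^l),\qquad T=u+v,$$
with $1$ placed in degree $-l$ and $u$ in degree $2-l$. As a $k[T]$-module it is presented by the generators $1,u$ and the relations $T^{l-1}(T-lu)=0$, $T^lu=0$. For $l=p$ this is a sum of two strings of length $p$. For $1\leq l<p$ we may take $1$ and $T-lu$ as generators, and replace the second relation by $T^{l+1}\cdot1=0$. Thus
$$V_2\otimes V_l\cong V_{l+1}\oplus V_{l-1}\qquad(1\leq l<p).$$

By induction, every tensor power of $V_2$ is a sum of modules $V_l$ with $l<p$ and of strings of length $p$, hence is good. Also $V_l$ is a summand of $V_2^{\otimes(l-1)}$ for $1\leq l\leq p$. So every tensor product of such $V_l$ is good.

Finally $k[x]/(x^p)$, with $T=x^2$ and degrees lowered by $(p-1)/2$, is the sum $V_{(p+1)/2}\oplus V_{(p-1)/2}$ of its even and odd parts. Its $(n+2)$-fold tensor power is $A_p$ with degrees lowered by $c_p$, which is therefore good.
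\end{proof}

For $q=pr$ we put $w_q=(n-2)(r-1)/2$, so that $c_q+w_q=rc_p+n(r-1)$.

\begin{prop}\label{short}
Let $q=pr$, where $r\geq1$. Then
\begin{enumerate}
\item every short string of $A_q$ begins in degree at most $c_q+w_q$;
\item $R/\m^{[q]}$ vanishes in degrees greater than $n(q-1)$.
\end{enumerate}
\end{prop}

\begin{proof}
First, (1) implies (2), by (a). Indeed a long string begins in degree at most $2c_q-2(q-1)=n(q-1)$, and $c_q+w_q\leq n(q-1)$ because $c_p\leq n(p-1)$. Since (2) is trivial for $q=1$, it is enough by induction to deduce (1) for $q$ from (2) for $r$. By (c) we have $J^{[r]}=(\m^{[q]}:Q^{q-r})$.

\vspace{5pt}
\noindent{\bf Claim}.\quad Let $L$ be a homogeneous ideal such that $S/(L+\m^{[r]})$ vanishes in degrees $>e$, where $e\geq0$. Then every homogeneous element of $J^{[r]}$ of degree $>rc_p+e$ lies in $L+(Q^r)+\m^{[q]}$.

\vspace{5pt}
\noindent\underline{Proof of the claim}:\quad The element is a sum of terms $y^rz$ of its own degree, with $y\in J$ and $z\in S$ homogeneous. If $\deg z>e$ then $z\equiv\sum x_i^rz_i$ modulo $L$, and so $y^rz\equiv\sum(x_iy)^rz_i$. Repeating this, we may assume modulo $L$ that $\deg z\leq e$ in every term. Then $\deg y>c_p$, so $y\in(Q)+\m^{[p]}$ by Lemma~\ref{base}, and $y^r\in(Q^r)+\m^{[q]}$, as claimed.

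\vspace{5pt}
Suppose that a homogeneous $g\in S$ of degree $>rc_p+n(r-1)$ represents the generator of a short string. Then $Q^{q-1}g\in\m^{[q]}$, that is, $Q^{r-1}g\in J^{[r]}$. The claim with $L=0$ and $e=(n+2)(r-1)$ gives a form $g'$ of degree $\deg g-2$ such that
$$Q^{r-1}(g-Qg')\in\m^{[q]}.$$
Since $r-1\leq q-r$, this implies $g-Qg'\in J^{[r]}$. By (2) for $r$, the claim also applies with $L=(Q)$ and $e=n(r-1)$, and it gives $g-Qg'\in(Q)+\m^{[q]}$. This is a contradiction, because the generator of a string does not lie in $QA_q$.
\end{proof}

\noindent\underline{Proof of Theorem~\ref{t1}}.\quad The lower bound is Remark~\ref{lower}. A string counted by $B_q$ is short and avoids the degrees $c_q$ and $c_q+1$, so it begins above $c_q$ or ends below $c_q$. By Proposition~\ref{short} and (a), at most $2q^nw_q$ short strings begin above $c_q$. By (b), equally many end below $c_q$. Hence Lemma~\ref{count} gives
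$$N_q\leq\ell(R/\m^{[q]})\leq N_q+4q^nw_q\leq N_q+\frac{2n-4}{p}\,q^{n+1}.$$
Divide by $q^{n+1}$, let $q\to\infty$ and apply Lemma~\ref{limit}. \hfill$\Box$

\section{The HK density functions $f_{R_{p,n+1}}$ and $f_{R^\infty_{n+1}}$}

In this section $2p\geq n+2$, which holds for all the pairs $(p,n)$ allowed in [T2]. As before $q=pr$. We put $\delta_j=\dim(A_q)_j-\dim(A_q)_{j-2}$ and
$$G_j=\sum_{i\geq0}\delta_{j-2iq}\quad\mbox{if }j\leq c_q,\qquad G_j=-\sum_{i\geq1}\delta_{j+2iq}\quad\mbox{if }j>c_q.$$

\begin{lemma}\label{graded}
We have $0\leq h_j-G_j\leq2q^n$ for all $j$, and $h_j=G_j$ if $|j-c_q|>w_q$.
\end{lemma}

\begin{proof}
By Lemma~\ref{base}, the ideal $J^{[r]}$ is contained in $(Q^r)+\m^{[q]}$ in degrees $<r(c_p-p+2)$. Let $g$ represent the generator of a short string. If $Q^{r-1}g$ had such a degree then, as in the proof of Proposition~\ref{short}, we would get first $g-Qg'\in J^{[r]}$ and then $g\in(Q)+\m^{[q]}$. Therefore
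$$\deg g\geq rc_p-q+2>c_q-2q+2,$$
where we used $c_q-rc_p=(n+2)(r-1)/2<q$. By (b), every degree in a short string thus differs from $c_q$ by less than $2q-2$.

A string beginning in degree $a$ and ending in degree $b$ contributes $1$ to $\delta_a$, $-1$ to $\delta_{b+2}$, and $0$ to the other $\delta_j$. If it is long then $b+2=a+2q$, so it contributes $1$ to $G_a$ and $0$ to the other $G_j$, just as it does to the $h_j$. If it is short then $c_q-2q<a<b+2<c_q+2q$. So it contributes to $G_j$ only through the term $\delta_j$ when $j\leq c_q$, and not at all when $j>c_q$.

Hence $h_j-G_j$ counts the short strings ending in degree $j-2$ if $j\leq c_q$, and the short strings beginning in degree $j$ if $j>c_q$. Now apply (a), (b) and Proposition~\ref{short}.
\end{proof}

\noindent\underline{Proof of Theorem~\ref{t2}}.\quad We have $\sum\delta_jt^j=(1+t)(1-t^q)^{n+2}/(1-t)^{n+1}$. So if $q\to\infty$ and $j/q\to x$ then $\delta_j/q^n$ tends to
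$$\psi(x)=\frac{2}{n!}\sum_{i=0}^{n+2}(-1)^i\binom{n+2}{i}\max\{x-i,0\}^n.$$
Let $\xi=(n+2)/2$. The function $\psi$ is continuous and vanishes outside $[0,2\xi]$. It satisfies $\psi(2\xi-x)=-\psi(x)$, because $\delta_{2c_q+2-j}=-\delta_j$. Hence the formulas
$$G(x)=\sum_{i\geq0}\psi(x-2i)\quad\mbox{if }x\leq\xi,\qquad G(x)=-\sum_{i\geq1}\psi(x+2i)\quad\mbox{if }x\geq\xi$$
agree at $\xi$. They define a continuous function $G$, independent of $p$, and $G_{\lfloor xq\rfloor}/q^n\to G(x)$.

Let $\eta=(n-2)/(2p)$. By Lemma~\ref{graded} we have $0\leq f_{R_{p,n+1}}-G\leq2$, and the difference vanishes for $|x-\xi|>\eta$, hence by continuity for $|x-\xi|\geq\eta$. So, as $p\to\infty$, the functions $f_{R_{p,n+1}}$ converge to $G$ in $L^1$ and at every $x\neq\xi$. Theorem~\ref{t1} now gives $\int_0^\infty G=1+m_{n+1}$.

It remains to check the convergence at $\xi$. Multiplication by $x_{n+1}$ and the count of monomials in (a) show that
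$$h_{j+1}-h_j\leq\ell\big(R/(\m^{[q]},x_{n+1})\big)_{j+1}\leq2q^{n-1}.$$
Therefore
$$G(\xi)\leq f_{R_{p,n+1}}(\xi)\leq f_{R_{p,n+1}}(\xi-\eta)+2\eta=G(\xi-\eta)+2\eta,$$
and the right side tends to $G(\xi)$. Thus $f_{R^\infty_{n+1}}=G$. \hfill$\Box$

\end{document}
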